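\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title{L\"owner equations and dispersive hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finite-variable reduction of the dispersionless KP
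or Toda hierarchy is the limit of a reduction of the full dispersive
hierarchy. This applies in particular to chordal and radial L\"owner
chains with arbitrary smooth driving functions. The deformation exists
to all orders in the dispersion parameter and is unique up to a Miura
transformation. For the KP equation and the Toda lattice this proves a
conjecture of Ferapontov and Moro. We also identify the dispersion law
of the deformed reduction with the conformal welding of the slits.
\end{abstract}
\maketitle

\section{Introduction}

A conformal map $L_0(p;\la)=p+u(\la)p^{-1}+\ldots$ of the upper half
plane onto the upper half plane with a growing slit satisfies the
chordal L\"owner equation
\begin{equation}\label{chordal}
\frac{\pa L_0}{\pa\la}=\frac{u'(\la)}{p-\mu(\la)}\,
\frac{\pa L_0}{\pa p}.
\end{equation}
The driving function $\mu(\la)$ is the point mapped to the tip.
Gibbons and Tsarev \cite{GT1,GT2} found that this equation, with an
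arbitrary $\mu$, also describes reductions of the dispersionless KP
(dKP) hierarchy. Takebe, Teo and Zabrodin \cite{TTZ} showed that the
one-variable reductions of the dKP and dispersionless Toda (dToda)
hierarchies are precisely the solutions of the chordal and the radial
L\"owner equation. Reductions with $N$ variables correspond to systems
of such equations \cite{GT2,TT2,CLR,ATZ}.

The dispersionless hierarchies are the limits $\e\to0$ of the KP and 2D
Toda hierarchies. Which of their reductions survive when $\e\neq0$? The
classical reductions of the dispersive hierarchies, such as the
Gelfand--Dickey and rational ones \cite{Di,Kr,BCRR}, contain no
arbitrary functions and account only for special slits. Ferapontov and
Moro \cite{FM} nevertheless found no obstruction at low orders. For the
KP equation $(u_t-uu_x-\frac{\e^2}{12}u_{xxx})_x=u_{yy}$, the reduction
$u_y=\mu(u)u_x$ defined by \eqref{chordal} becomes
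\begin{equation}\label{FMformula}
u_y=\mu u_x+\frac{\e^2}{12}\Big(\mu'u_{xx}
+\frac12\big(\mu''-(\mu')^3\big)u_x^2\Big)_x+O(\e^4).
\end{equation}
They carried this computation to order $\e^6$, and obtained the first
corrections for two-variable reductions and for the Toda lattice. In each
case the result was unique up to Miura transformations. They conjectured
that an integrable soliton system in $2+1$ dimensions inherits all
hydrodynamic reductions of its dispersionless limit. This inheritance
was later adopted as a definition of integrability and used to classify
differential and difference equations \cite{FMN,FNR}. In those works it
is tested to a finite order in $\e$. We know of no proof to all orders,
even for the one-variable reductions of the KP equation.

Our main result is the following (Theorem \ref{main}). \emph{The
dispersionless limit is a bijection from the $N$-variable reductions of
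the KP or Toda hierarchy, taken up to Miura transformations, onto the
$N$-variable L\"owner chains.} The chain may be smooth or holomorphic.
No genericity is assumed, and its driving points may collide. Thus the
correspondence between L\"owner equations and reductions holds for the
full hierarchies. We deduce the conjecture of Ferapontov and Moro for
the KP equation and the Toda lattice, and prove uniqueness for these
single equations as well (Theorem \ref{FMthm}).

The construction is as follows. Near a given value of $\la$, a L\"owner
chain is described by a function $W_0(p;\la)$ that is singular at the
driving points. At each of them there is a fixed function $f_j$ such
that $f_j(W_0)$ is regular. We impose the same condition on an operator
$W$, with $f_j(W)$ understood as a function of an operator. This
generalizes the Gelfand--Dickey condition that $L^n$ be a differential
operator. Lax flows preserve the condition, and its solutions are
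parametrized by $N$ functions of $x$.

Section \ref{welding} gives the geometric meaning of the dispersive
terms: their linear part is expressed, to all orders, through the two
pre-images of a point on the slit. Examples are collected in the
Appendix. All series in $\e$ are formal, as in \cite{FM}. We do not
discuss their convergence, nor the conjecture for other soliton systems.

\section{KP and Toda hierarchies}

\subsection{Differential polynomials}
Let $M$ be an open subset of $\R^N$ or $\C^N$, $N\geq1$, with
coordinates $\la^1,\dots,\la^N$, and put $\pa_i=\pa/\pa\la^i$. Let $\cF$
be the ring of complex-valued $C^\infty$ functions on $M$ in the first
case, and of holomorphic functions in the second. We also allow the
\emph{formal case} $\cF=\C[[\la]]$, in which the only point of $M$ is
the origin.

Let $A=\cF[\la_x,\la_{xx},\dots]$, with total derivative $\pa=\pa_x$.
Write $\la_{(n)}=\pa^n\la$, and let $A_k\subset A$ consist of the
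polynomials of degree $k$, where $\deg\la^i_{(n)}=n$. Put
$\cA=\prod_{k\geq0}\e^kA_k$. A \emph{flow} is a series
$X=\sum_{k\geq0}\e^kX^k$ of evolutionary derivations with
$X^k\la^i\in A_{k+1}$. A \emph{Miura transformation} \cite{DZ} is a
substitution $\la^i\mapsto\la^i+\sum_{k\geq1}\e^k\chi^i_k$ with
$\chi^i_k\in A_k$. It is an automorphism of $\cA$ commuting with
$\e\pa$, and it acts on flows by conjugation.

\subsection{Lax equations}
We treat the two hierarchies together, using the following notation.
\begin{center}
\begin{tabular}{c|c|c}
 & KP & Toda\\ \hline
$\vt$ & $\pa_p$ & $p\pa_p$\\
$b=\vt p$ & $1$ & $p$\\
$\cO$ & $\C[p]$ & $\C[p,p^{-1}]$\\
$K$ & $\C((p^{-1}))$ & $\C((p^{-1}))\oplus\C((p))$\\
$K_-$ & $p^{-1}\C[[p^{-1}]]$ & $p^{-1}\C[[p^{-1}]]\oplus\C[[p]]$
\end{tabular}
\end{center}
A rational function is mapped to $K$ by expanding it at $\infty$, and in
the Toda case also at $0$. Then $K=\cO\oplus K_-$, and $\pi$ denotes the
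projection onto $\cO$. We write $\cO_\cF$, $K_\cF$ for the same spaces
with coefficients in $\cF$, and $\cO_A=\cO_\cF\otimes_\cF A$. Series
with coefficients in $\cA$ are multiplied by
\[
F\star G=\sum_{n\geq0}\frac{\e^n}{n!}\,(\vt^nF)(\pa^nG).
\]
Thus $p$ stands for $\e\pa$ in the KP case and for $e^{\e\pa}$ in the
Toda case. Both $\cO$ and $K_-$ give subalgebras. The commutator
$[F,G]$ has leading term $\e\{F,G\}$, where
$\{F,G\}=\vt F\,\pa G-\pa F\,\vt G$.

The KP Lax operator is $L=p+up^{-1}+u_3p^{-2}+\ldots$, and we put
$P_n=L^{\star n}$ for $n\geq1$. The Toda Lax operator is the pair
$L=(\cL,\tilde\cL)$,
\[
\cL=p+u+u_2p^{-1}+\ldots,\qquad
\tilde\cL=\tilde u_1p+\tilde u_2p^2+\ldots,
\]
with $\tilde u_1$ invertible, and we put $P_n=(\cL^{\star n},0)$,
$P_{-n}=(0,\tilde\cL^{\star(-n)})$ for $n\geq 1$. The hierarchies
\cite{Di,UT,TT1} are
\begin{equation}\label{Lax}
\e X_nL=[B_n,L],\qquad B_n=\pi P_n .
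\end{equation}
Their dispersionless limits are $X_n^0L_0=\{B_n^0,L_0\}$, where $L_0$
and $B_n^0$ are the values at $\e=0$. By the \emph{first flow} $X$ we
mean the one with generator
\[
B=\tfrac12B_2=\tfrac12p^2+u\quad\text{(KP)},\qquad
B=B_1=p+u\quad\text{(Toda)}.
\]
In both cases $\vt B=p$ and $\pa B=u_x$.

\subsection{Reductions}
An \emph{$N$-variable reduction} is a Lax operator $L$ with coefficients
in $\cA$, together with flows $X_n$ satisfying \eqref{Lax}, such that
$\pa_1L_0,\dots,\pa_NL_0$ are linearly independent over $\C$ at every
point of $M$. A \emph{dispersionless reduction} is defined in the same
way by $L_0$ and the $X_n^0$.

The usual argument, which uses only that $\cO$ and $K_-$ are
subalgebras, gives
\begin{equation}\label{ZS}
\e(X_mB_n-X_nB_m)=[B_m,B_n],
\end{equation}
and hence $[X_m,X_n]L=0$. The lowest order term of $[X_m,X_n]$ then
annihilates $L_0$, so it vanishes. Thus the $(1+1)$-dimensional systems
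$\pa\la/\pa t_n=X_n\la$ commute, and their common solutions give
solutions of the hierarchy.

\section{L\"owner equations}

\subsection{L\"owner chains}
We need the description of dispersionless reductions in a form that
does not use Riemann invariants.

\begin{proposition}\label{chain}
For a Lax function $L_0$ with coefficients in $\cF$, the following are
equivalent.

\textup{(i)} The $\pa_iL_0$ are linearly independent at every point, and
$X^0L_0=\{B,L_0\}$ for some $X^0\la^l=\sum_im^l_i\la^i_x$ with
$m_i^l\in\cF$.

\textup{(ii)} $L_0$ satisfies the L\"owner system
\begin{equation}\label{Loewner}
\pa_iL_0=\vp_i\,\vt L_0,\qquad \vp_i=q_i/D .
\end{equation}
Here $D\in\cF[p]$ is monic of degree $N$, the $q_i\in\cF[p]$ form at
every point a basis of the polynomials of degree $<N$, and in the Toda
case $D(0)$ vanishes nowhere.

In this situation $D=\det(p-m)$.
\end{proposition}

\begin{proof}
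The series $\vp_i=\pa_iL_0/\vt L_0$ lies in $K_-$ and begins with
$(\pa_iu)p^{-1}$ at $\infty$. The equation in (i) reads
\begin{equation}\label{mult}
\sum_lm^l_i\vp_l=p\vp_i-\pa_iu .
\end{equation}
Assume (i) and put $D=\det(p-m)$. By the Cayley--Hamilton theorem,
$q_i=D\vp_i$ belongs to $\cO_\cF$. Since $\vp_i\in K_-$, it is a
polynomial of degree $<N$. The $q_i$ are independent, so they form a
basis. In the Toda case all $q_i/D$ are regular at $0$, which forces
$D(0)\neq0$.

Assume (ii). Then $pq_i-(\pa_iu)D$ has degree $<N$. This gives
\eqref{mult}, where $m$ is the matrix of multiplication by $p$ modulo
$D$.
\end{proof}

We call such an $L_0$ a \emph{L\"owner chain}, and the roots of $D$ its
\emph{driving points}. Every dispersionless reduction is a L\"owner
chain. Two further properties will be used.
\begin{itemize}
\item[(L1)] The vector fields $\pa_i-\vp_i\vt$ commute. Indeed, their
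commutators are multiples of $\vt$ that annihilate $L_0$.
\item[(L2)] The coefficients of $p^{-1},\dots,p^{-N}$ in the $\vp_i$ at
$\infty$ form an invertible matrix. Hence the first $N$ variable
coefficients of $L_0$ at $\infty$ have an invertible Jacobian.
\end{itemize}

\begin{remark}
For $N=1$ we have $\vp_1=u'/(p-\mu)$. In the KP case this is
\eqref{chordal}. In the Toda case it is the radial L\"owner equation of
\cite{TTZ}, with conformal radius $e^\phi$ and driving point $\sigma$,
written in the variable $p=e^\phi w$. Then $\mu=e^\phi\sigma$ and
$u'=2\phi'\mu$.
\end{remark}

\subsection{First integrals at the tips}\label{tips}
Consider the formal case. Let $D_0=D|_{\la=0}$, with distinct roots
$\mu_j$ of arbitrary multiplicities. Put
\[
E=\cO[1/D_0],\quad E_-=E\cap K_-,\quad
K_j=\C((p-\mu_j)),\quad K_j^+=\C[[p-\mu_j]].
\]
The space $E_-$ consists of the rational functions that vanish at
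$\infty$ and have poles only at the $\mu_j$. It is closed under products
and under $\vt$. Expanding in $\la$, we regard $1/D$ and the $\vp_i$ as
elements of $E_-[[\la]]$.

\begin{lemma}\label{classical}
There is a unique $W_0\in E[[\la]]$ with $\pa_iW_0=\vp_i\vt W_0$ and
$W_0|_{\la=0}=p$. It has the following properties.

\textup{(a)} $W_0\in p+bE_-[[\la]]$ and $\vt W_0\in b(1+E_-[[\la]])$.

\textup{(b)} $L_0=g(W_0)$, where $g=L_0|_{\la=0}\in K$.

\textup{(c)} For each $j$ there are $f_j\in K_j^+$ and a unit $e_j$ of
$K_j^+[[\la]]$ such that
\[
f_j(W_0)\in K_j^+[[\la]],\qquad f_j'(W_0)\,\vt W_0=e_jD .
\]
\end{lemma}

Substitution of $W_0$ is defined by Taylor expansion in $W_0-p$.

\begin{proof}
The system is compatible by (L1), and (a) follows by induction on the
order in $\la$. Any solution of the system in $K[[\la]]$ or $K_j[[\la]]$
equals $f(W_0)$, where $f$ is its value at $\la=0$. This gives (b).

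The form $\omega=D\,dp/b+\sum_iq_i\,d\la^i$ has coefficients in
$\C[[p-\mu_j,\la]]$. It is integrable by (L1). It does not vanish at
$(\mu_j,0)$, because the $q_i$ span the constants. By the formal
Frobenius theorem, $e_j\omega=dz_j$ for some unit $e_j$ and some
$z_j\in K_j^+[[\la]]$. Then $\vt z_j=e_jD$ and $\pa_iz_j=\vp_i\vt z_j$.
Hence $z_j=f_j(W_0)$ with $f_j=z_j|_{\la=0}$.
\end{proof}

\section{Functions of an operator}\label{calculus}

We remain in the formal case. For a vector space $R$, let $\wh R$ be the
space of formal power series in the variables $\e^n\la^i_{(n)}$,
$n\geq0$, with coefficients in $R$. Thus $\wh\C=\cA$. The \emph{degree}
of a term is its power of $\e$. We also give $\e^n\la^i_{(n)}$ the
\emph{weight} $n+1$. There are finitely many monomials of each weight,
and $\e\pa$ raises the weight. So $\star$ is defined on $\wh R$ whenever
$R$ is a commutative algebra containing $p$, with a derivation $\pa_p$
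such that $\pa_pp=1$. We use $R=E$, $K$, $K_j$, $K_j^+$.

Let $W\in\wh R$ have constant term $p$. Adjoin to $R$ an invertible
variable $\gamma$ with $\pa_p\gamma=\gamma^2$. Then
$\zeta=p+\gamma^{-1}$ is central, and $\zeta-W$ has the $\star$-inverse
\begin{equation}\label{resolvent}
\cR=\sum_{n\geq0}\gamma\star\big((W-p)\star\gamma\big)^{\star n},
\end{equation}
whose coefficients lie in $\gamma R[\gamma]$. For $f\in R$, define an
$R$-linear map from $\gamma R[\gamma]$ to $R$ by
$\langle f,\gamma^{n+1}\rangle=\pa_p^nf/n!$. This is a formal Cauchy
integral in $\zeta$. Applying it coefficientwise, put
\[
f(W)=\langle f,\cR\rangle,\qquad
df_W(Z)=\langle f,\cR\star Z\star\cR\rangle\quad(Z\in\wh R).
\]
For a polynomial $f$, $f(W)$ is the corresponding $\star$-polynomial in
$W$.

\begin{lemma}\label{calc}
\textup{(a)} For every flow $X$ and every $Z\in\wh R$,
\[
\e Xf(W)=df_W(\e XW),\qquad [Z,f(W)]=df_W([Z,W]).
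\]
In particular $f(W)$ commutes with $W$.

\textup{(b)} Let $W_0$ be the degree zero part of $W$. Then the degree
zero part of $f(W)$ is $f(W_0)$. If $Z$ begins in degree $k\geq1$ with
the term $Z_k$, then $df_W(Z)$ and $f(W+Z)-f(W)$ both equal
$f'(W_0)Z_k$ modulo degrees $>k$.
\end{lemma}

\begin{proof}
The map $\langle f,\cdot\rangle$ commutes with $\pa_p$, with $\pa$ and
with flows. Hence it commutes with left and right $\star$-multiplication
by elements of $\wh R$. A derivation $\delta$ that kills $\zeta$
satisfies $\delta\cR=\cR\star\delta W\star\cR$. Taking $\delta=\e X$ and
$\delta=[Z,\cdot\,]$ gives (a).

In degree zero the product is commutative, and Taylor's formula gives
$\langle f,(\zeta-W_0)^{-1}\rangle=f(W_0)$ and
$\langle f,(\zeta-W_0)^{-2}\rangle=f'(W_0)$. Together with the resolvent
identity, this gives (b).
\end{proof}

\section{Reductions of dispersive hierarchies}

\begin{theorem}\label{main}
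Let $L_0$ be a smooth, holomorphic or formal L\"owner chain.

\textup{(a)} There is a reduction of the KP, respectively Toda,
hierarchy whose dispersionless limit is $L_0$.

\textup{(b)} Let two Lax operators with coefficients in $\cA$ have the
limit $L_0$, and let each satisfy the Lax equation of the first flow
for some $X$. Then they differ by a Miura transformation.
\end{theorem}

The flows of a reduction are determined by $L$. So the theorem puts
three sets in bijection: reductions up to Miura transformations,
dispersionless reductions, and L\"owner chains. We first prove (a) in
the formal case, then (b), and finally (a) in general.

\subsection{Existence in the formal case}\label{formal}
We use the notation of Lemma \ref{classical}. The reduction will be
defined by the \emph{tip condition}
\begin{equation}\label{tip}
f_j(W)\in\wh{K_j^+}\qquad\text{for all }j .
\end{equation}
By Lemma \ref{classical}(a), the elements of $b\wh{E_-}$ are exactly the
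products $\vp\,\vt W_0$ with $\vp\in\wh{E_-}$.

\begin{proposition}\label{solve}
Condition \eqref{tip} has a solution $W\in p+b\wh{E_-}$ whose degree
zero part is $W_0$.
\end{proposition}

\begin{proof}
$W_0$ satisfies \eqref{tip} in degree zero. Suppose that $W$ satisfies it
in degrees $<k$, and let $S_j$ be the degree $k$ part of $f_j(W)$. By
partial fractions, applied to each coefficient, there is
$\rho\in\wh{E_-}$ of degree $k$ such that
$\rho+S_j/e_j\in\wh{K_j^+}$ for all $j$. Add $(\rho/D)\vt W_0$ to $W$.
By Lemmas \ref{calc}(b) and \ref{classical}(c), this replaces $S_j$ by
$S_j+e_j\rho\in\wh{K_j^+}$ and leaves the lower degrees unchanged.
\end{proof}

Fix such a $W$. The next lemma says that every infinitesimal deformation
of $W$ preserving the tip condition comes from a change of $\la$.

\begin{lemma}\label{tangent}
Let $Z\in b\wh{E_-}$ have no term of degree zero, and suppose that
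$(df_j)_W(Z)\in\wh{K_j^+}$ for all $j$. Then $Z=\e XW$ for some flow
$X$.
\end{lemma}

\begin{proof}
Let the lowest term of $Z$ be $Z_k=\vp\,\vt W_0$, of degree $k$. By
Lemma \ref{calc}(b), $e_jD\vp\in\wh{K_j^+}$, so the coefficients of
$D\vp$ have no pole at any $\mu_j$. They have no other finite poles, and
are $O(p^{N-1})$ at $\infty$. Hence they are polynomials of degree $<N$,
and $\vp=\sum_i\xi^i\vp_i$ with $\xi^i\in\e^kA_k$.

Let $X'$ be the flow with $\e X'\la^i=\xi^i$. The lowest term of
$\e X'W$ is $\sum_i\xi^i\pa_iW_0=Z_k$. By \eqref{tip} and Lemma
\ref{calc}(a), $\e X'W$ satisfies the hypotheses of the lemma. So does
$Z-\e X'W$, which begins in a higher degree. Iterate.
\end{proof}

\begin{proposition}\label{formalthm}
$L=g(W)$ defines a reduction with limit $L_0$.
\end{proposition}

\begin{proof}
The degree zero part of $L$ is $g(W_0)=L_0$. To see that $L$ is a Lax
operator, count powers of $p$ at $\infty$, giving $\gamma$ the order
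$-1$. The derivation $\vt$ does not raise the order, and
$\langle g,\cdot\rangle$ raises it by at most $2$. The term $n=0$ of
\eqref{resolvent} contributes $g$. The $n$-th term contributes
$O(p^{1-2n})$ in the KP case, where $W-p=O(p^{-1})$, and $O(p^{1-n})$ in
the Toda case, where $W-p=O(1)$. The same count at $0$, where
$W-p=O(p)$, gives $\tilde\cL=O(p)$. The constant term of $\tilde u_1$ is
$g'(0)\neq0$.

Now put $Z=[B_n,W]$. It lies in $\wh E$ and has no term of degree zero.
Since $P_n$ commutes with $W$, we also have $Z=[B_n-P_n,W]$ in $\wh K$.
Here $B_n-P_n\in\wh{K_-}$ and $W\in p+b\wh{K_-}$, so $Z\in b\wh{K_-}$.
Therefore $Z\in b\wh{E_-}$. Moreover,
\[
(df_j)_W(Z)=[B_n,f_j(W)]\in\wh{K_j^+},
\]
because both $B_n$ and $f_j(W)$ are regular at $\mu_j$. Lemma
\ref{tangent} gives a flow $X_n$ with $\e X_nW=[B_n,W]$. By Lemma
\ref{calc}(a),
\[
\e X_nL=dg_W([B_n,W])=[B_n,L].\qedhere
\]
\end{proof}

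\subsection{Uniqueness}\label{unique}
Now $\cF$ is any of our three rings. Let $L$ be a Lax operator with limit
$L_0$. We pass to the operator analogue of its inverse function, a
standard device in the study of conservation laws \cite{Wi}.

Every Laurent series $F$ with coefficients in $\cA$ has a unique
expansion $F=\sum_na_nL^{\star n}$ with $a_n\in\cA$, taken separately in
each component in the Toda case. Put $\ev F=\sum_na_nz^n$ and
$c(z)=\ev p$. The relation between the coefficients of $L$ and of $c$ is
triangular, so each determines the other. At $\e=0$, $c$ is the inverse
function of $L_0$. Hence
\[
C:=c(L_0(p))=p+bQ,\qquad Q=\sum_{k\geq1}\e^kQ_k,
\]
where $Q_k$ is a series in $K_-$ with coefficients in $A_k$. The map
$L\mapsto Q$ is a bijection from the Lax operators with limit $L_0$ onto
such series.

The Miura transformation $\la\mapsto\la+\e^k\chi$ leaves
$Q_1,\dots,Q_{k-1}$ unchanged and adds $-\sum_i\chi^i\vp_i$ to $Q_k$. By
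(L2) we can therefore arrange that
\begin{equation}\label{normal}
Q=O(p^{-N-1})\qquad\text{at }\infty .
\end{equation}
We then call $L$ and $Q$ \emph{normalized}. The first variable
coefficient of $c$ at $\infty$ is $-u$, so for a normalized $L$ the
coefficient $u$ does not depend on $\e$.

Suppose that $\e XL=[B,L]$. Applying $\e X$ to the expansion of $F$ gives
\[
\ev(\e XF+F\star B)=\e X\ev F+\ev B\cdot\ev F .
\]
Also, $\ev(p\star F)$ equals $(c+\e\pa)\ev F$ in the KP case and
$c\,e^{\e\pa}\ev F$ in the Toda case. Take $F=p$ in the displayed
formula and substitute $z=L_0(p)$. The derivations $\pa$ and $X$ at
fixed $z$ become $\nabla=\pa-V\vt$ and $\nabla_X=X-V_X\vt$, where
\[
V=\sum_i\vp_i\la^i_x,\qquad V_X=\sum_i\vp_i\,X\la^i .
\]
We obtain
\begin{equation}\label{Ceq}
\begin{aligned}
\nabla_XC&=\nabla\big(\tfrac12C^2+\tfrac\e2\nabla C+u\big)
&&\text{(KP)},\\
\nabla_XC&=C\,\e^{-1}\big(e^{\e\nabla}-1\big)(C+u)&&\text{(Toda)}.
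\end{aligned}
\end{equation}
By \eqref{mult}, $V_{X^0}=pV-u_x$. Put
\[
Y=\nabla_{X^0}-p\nabla=X^0-p\pa+u_x\vt,\qquad \Lambda=Y+bV .
\]
For a normalized $L$, the coefficient of $\e^k$ in \eqref{Ceq}, divided
by $b$, is in both cases
\begin{equation}\label{rec}
\Lambda Q_k-V_{X^k}=S_k\qquad(k\geq1).
\end{equation}
Here $S_k$ is a fixed expression in $p$, $b^{-1}$, $u$, $V$ and the
$Q_n$, $V_{X^n}$ with $n<k$. It is formed by ring operations and the
derivations $\pa$, $\vt$, $X^n$ with $n<k$. In particular, if
$Q_1,\dots,Q_{k-1}$ lie in $\cO_A[1/D]$, then so does $S_k$.

Write $V=q/D$ and $q=\sum_{n<N}\omega_np^n$. The $\omega_n$ form a basis
of $A_1$ over $\cF$. The ring $\cO_A/(D)$ is a polynomial ring over
$\cO_\cF/(D)$ in the $\omega_n$ and the higher derivatives of $\la$, and
$q$ is monic and linear in $\omega_0$. Hence $q$ is not a zero divisor
in this ring, and division by $q$ with remainder is defined.

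\begin{lemma}\label{pole}
For $a\in\cO_A$ and $j\geq1$,
\[
\Lambda\Big(\frac a{D^j}\Big)\equiv(1-j)\frac{bqa}{D^{j+1}}
\pmod{D^{-j}\cO_A}.
\]
\end{lemma}

\begin{proof}
We have $YL_0=0$, $[Y,\pa]=-u_{xx}\vt$ and $[Y,\vt]=b\pa$. Since
$V=\pa L_0/\vt L_0$, it follows that $YV=-u_{xx}-bV^2$. Multiplying by
$D^2$ gives $q(YD-bq)\equiv0$ modulo $D$. Hence $YD\equiv bq$ modulo
$D$, which implies the claim.
\end{proof}

\begin{lemma}\label{rigid}
Let $k\geq1$. Let $Q$ be a series in $K_-$ with coefficients in $A_k$
that satisfies \eqref{normal}, and let $\xi^i\in A_{k+1}$. Suppose that
\[
S:=\Lambda Q-\sum_i\xi^i\vp_i\ \in\ D^{-J-1}\cO_A,\qquad J\geq1 .
\]
Then $Q=\sum_{j=2}^Ja_j/D^j$ with polynomials $a_j$ of degree $<N$, and
$Q$ and $\xi$ are recovered from $S$ as follows. For $j=J,\dots,2$, find
$a_j$ from
\begin{equation}\label{divide}
(1-j)\,bq\,a_j\equiv D^{j+1}S\pmod D
\end{equation}
and replace $S$ by $S-\Lambda(a_j/D^j)$. What remains is
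$-\sum_i\xi^i\vp_i$.
\end{lemma}

\begin{proof}
We first show that $Q$ is rational. Let
$\mathcal N=K_\cF/\cO_\cF[1/D]$. Multiplication by $D$ is invertible on
$\mathcal N$, and $\Lambda$ acts on $\mathcal N\otimes_\cF A$. The image
$\bar Q$ of $Q$ satisfies $\Lambda\bar Q=0$. Suppose that
$\bar Q\neq0$. As $k\geq1$, it depends on derivatives of $\la$. Let
$n\geq1$ be their highest order, and put
$\theta_i=\pa\bar Q/\pa\la^i_{(n)}$. The coefficient of $\la^i_{(n+1)}$
in $\Lambda\bar Q=0$ gives $p\theta_i=\sum_lm^l_i\theta_l$. By the
Cayley--Hamilton theorem $D\theta_i=0$. So all $\theta_i$ vanish, which
is a contradiction.

Thus $Q\in\cO_A[1/D]$. Since $Q$ is in $K_-$, expansion in powers of $D$
gives $Q=\sum_{j=1}^{J'}a_j/D^j$ with $\deg a_j<N$. Condition
\eqref{normal} means that $a_1=0$. If $J'>J$, Lemma \ref{pole} gives
$bqa_{J'}\equiv0$ modulo $D$, so $a_{J'}=0$. Hence we may take $J'=J$.
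Lemma \ref{pole} then gives \eqref{divide} for $j=J$, and we continue
downwards.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(b)}]
Normalize both operators. They have the same $X^0$. By induction on $k$,
equation \eqref{rec} and Lemma \ref{rigid} show that $Q_k$ lies in
$\cO_A[1/D]$, and that $Q_k$ and $X^k$ are the same for both. So the
normalized operators coincide.
\end{proof}

\subsection{Existence for smooth and holomorphic chains}
\begin{proof}[Proof of Theorem \ref{main}\textup{(a)}]
At each point of $M$, the Taylor series of $L_0$ is a formal L\"owner
chain. By Proposition \ref{formalthm} it has a normalized formal
reduction. We construct $Q_k\in\cO_A[1/D]$ and $X^k$ over $\cF$ whose
Taylor series at every point are those of this formal reduction.

Suppose this is done in degrees $<k$. Then $S_k\in D^{-J-1}\cO_A$ for
some $J$, and we apply the procedure of Lemma \ref{rigid} to $S_k$. It
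consists of differentiations, ring operations, divisions with remainder
by $D$ and by $q$, and the inversion of $D(0)$ (for Toda) and of the
coefficient matrix of the $q_i$. All these operations are defined over
$\cF$ and commute with Taylor expansion.

The procedure could fail in two ways. A division by $q$ in
\eqref{divide} could leave a remainder, or the final $S$ could fail to
be a combination of the $\vp_i$. By Lemma \ref{rigid}, neither happens
for the Taylor series at any point. So the obstructions vanish at every
point of $M$, and we obtain $Q_k$ and $X^k$.

Let $L$ be the Lax operator corresponding to $Q$. By (L2), there is a
unique flow $X_n$ for which \eqref{Lax} holds in the first $N$ variable
coefficients at $\infty$. By the same uniqueness, its Taylor series at
any point is the flow of the formal reduction. Hence \eqref{Lax} holds
at every point.
\end{proof}

\begin{remark}
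For a real or holomorphic dKP chain, (L2) lets us take
$u,u_3,\dots,u_{N+1}$ as local coordinates. The chain then gives a
closure $u_{N+2}=F(u,\dots,u_{N+1})$, as in \cite{GT1}. Theorem
\ref{main} deforms it to a unique closure $u_{N+2}=F+\sum_k\e^kF_k$ of
the KP hierarchy. In these coordinates the coefficients of $D$ and of
the $q_i$ are polynomials in $\la$ and the $\pa_iF$, and the coefficient
matrix of the $q_i$ is unitriangular. So each $F_k$ is a universal
polynomial in the $\la^i_{(n)}$ and the partial derivatives of $F$. No
denominators appear when driving points collide.
\end{remark}

\section{The KP equation and the Toda lattice}

The conjecture in \cite{FM} is about single equations, not hierarchies.
Let $y$ be the time of the first flow. Let $t$ be the time of the flow
with generator $G=\frac13B_3$ (KP) or $G=-B_{-1}=-vp^{-1}$ (Toda).
Equation \eqref{ZS} for this pair is
\begin{align}
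u_y&=w_x,& u_t&=uu_x+w_y+\tfrac{\e^2}{12}u_{xxx},\label{KP}\\
\e v_y&=v\,\big(u(x)-u(x-\e)\big),&\e u_t&=v(x+\e)-v(x),\label{Toda}
\end{align}
where $w=u_3+\frac\e2u_x$ in the KP case. Write $U=(u,w)$ or $U=(u,v)$,
with $v\neq0$. At $\e=0$ each system has the form
$T_xU_x+T_yU_y+T_tU_t=0$, where $T(\mu,\nu)=T_x+\mu T_y+\nu T_t$ is
\[
\begin{pmatrix}\mu&-1\\ \nu-u&-\mu\end{pmatrix}\qquad\text{or}\qquad
\begin{pmatrix}-v&\mu\\ \nu&-1\end{pmatrix}.
\]
The curve $\det T=0$ is the nonsingular conic $\nu=\mu^2+u$ or
$\mu\nu=v$. It is parametrized by $(p,\vt G^0)$, where
$G^0=\frac13p^3+up+w$ or $G^0=-v/p$.

A \emph{hydrodynamic reduction} consists of functions $U(\la)$ and
commuting flows $X_y^0\la^i=\mu^i\la^i_x$, $X_t^0\la^i=\nu^i\la^i_x$
that solve the system at $\e=0$. As usual, the $\mu^i$ are pairwise
distinct and the $\pa_iu$ are nonzero at every point. A
\emph{deformation} consists of $U_\e\in\cA^2$ and commuting flows
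$X_y,X_t$ that have these limits and solve \eqref{KP} or \eqref{Toda}.

\begin{theorem}\label{FMthm}
Let $M$ be connected and simply connected. Every hydrodynamic reduction
of the dispersionless limit of \eqref{KP} or \eqref{Toda} has a
deformation. It is unique up to a Miura transformation.
\end{theorem}

Put $T^i=T(\mu^i,\nu^i)$ and $U_i=\pa_iU$. Then $T^iU_i=0$, so
$(\mu^i,\nu^i)$ lies on the conic and $T^i$ has rank one. The conic
contains no line. Hence no three of these points are collinear, and
different $T^i$ have different kernels and different images. Let
$s_{il}$ be the slope of the chord through the points $i$ and $l$, and
$s_{ii}$ the slope of the tangent. Commutativity of the flows means that
\begin{equation}\label{Tsarev}
\pa_l\nu^i=s_{il}\,\pa_l\mu^i\qquad(l\neq i).
\end{equation}

\subsection{Existence}
Put $\vp_i=\pa_iu/(p-\mu^i)$ and $\delta_i=\pa_i-\vp_i\vt$. In the Toda
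case $\mu^i\neq0$, because $\mu^i\nu^i=v$. The system at $\e=0$ is
$X_y^0G^0-X_t^0B=\{B,G^0\}$. The coefficient of $\la^i_x$ in it gives
$\pa_iG^0=(\vt G^0-\nu^i)\vp_i$. The same equation shows that
$X_y^0-\{B,\cdot\}$ and $X_t^0-\{G^0,\cdot\}$ commute. On functions of
$(p,\la)$ these derivations act as $\sum_ia^i\delta_i$ and
$\sum_i\tilde a^i\delta_i$, where
\[
a^i=(\mu^i-p)\la^i_x,\qquad \tilde a^i=(\nu^i-\vt G^0)\la^i_x .
\]
Applying their commutator to the $\la^i$ and then to $p$, we get
\[
\sum_{i<l}(a^i\tilde a^l-a^l\tilde a^i)\,[\delta_i,\delta_l]\,p=0 .
\]
The factor $a^i\tilde a^l-a^l\tilde a^i$ is a multiple of
$\la^i_x\la^l_x$. It is nonzero for generic $p$, since three distinct
points of the conic are not collinear. Hence $[\delta_i,\delta_l]=0$.

So \eqref{Loewner} is a compatible triangular linear system for the
coefficients of $L_0$, and it has a solution on $M$ with any initial
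value. Its first equations are $\pa_iu_3=\mu^i\pa_iu=\pa_iw$ (KP) and
$\pa_i\log\tilde u_1=-\pa_iu/\mu^i=-\pa_i\log v$ (Toda), besides the one
for $u$ itself. We can therefore choose $L_0$ with the given $u$ and
with $u_3=w$ or $\tilde u_1=1/v$. This is a L\"owner chain with
$D=\prod_i(p-\mu^i)$. It is annihilated by both derivations above, so
its flows are $X^0_y$ and $X_t^0$. Theorem \ref{main} and \eqref{ZS} now
give a deformation.

\subsection{Uniqueness}
Theorem \ref{main}(b) does not apply here, because no Lax operator is
given. We argue directly, starting from a fact about the Hopf equation
(compare \cite{LZ}). On $\C[\la_x,\la_{xx},\dots]$, with a single
variable $\la$, consider the derivation
\[
\Delta\la_{(n)}=\pa^n(\la\la_x)-\la\la_{(n+1)} .
\]

\begin{lemma}\label{Hopf}
Let $\alpha\in\C[\la_x,\la_{xx},\dots]$ be homogeneous of degree at
least $2$. If $(\Delta-\la_x)\alpha=0$, then $\alpha=0$. If
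$(\Delta-\la_x)\alpha$ is the derivative of an element of this ring,
then so is $\alpha$.
\end{lemma}

\begin{proof}
We have $\Delta=\la_x\mathcal E+\Delta'$. Here $\Delta'$ preserves the
degree in $\la_x$, while $\mathcal E\la_x=\la_x$ and
$\mathcal E\la_{(n)}=(n+1)\la_{(n)}$ for $n\geq2$. In degrees $\geq2$
the eigenvalues of $\mathcal E$ are at least $2$. Looking at the highest
power of $\la_x$, we see that $\Delta$ and $\Delta-\la_x$ are injective
in these degrees.

The flow $\la_t=\la\la_x$ sends $\alpha$ to
$\pa(\la\alpha)+(\Delta-\la_x)\alpha$. Under the second hypothesis
$\alpha$ is therefore a conserved density. Its variational derivative
$h$ then satisfies $h_t=\la\,\pa h$, that is, $\Delta h=0$. Since $h$
has the same degree as $\alpha$, it vanishes, and $\alpha=\pa\beta$ with
$\beta$ homogeneous of positive degree. Finally
$\pa(\pa\beta/\pa\la)=0$, so $\beta$ does not depend on $\la$.
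\end{proof}

Suppose that two deformations agree below order $\e^k$, $k\geq1$. Let
$(\dot U,\alpha^i,\beta^i)$ be the difference of their
$(U_\e,X_y\la^i,X_t\la^i)$ at order $\e^k$. It is enough to remove this
triple by a transformation $\la\mapsto\la+\e^k\chi$. Put
\[
(\cD_y\chi)^i=X_y^0\chi^i-\mu^i\pa\chi^i
-\la^i_x\sum_l(\pa_l\mu^i)\chi^l ,
\]
and define $\cD_t$ in the same way with $X^0_t$ and $\nu^i$. The
transformation adds $(\sum_i\chi^iU_i,-\cD_y\chi,-\cD_t\chi)$ to the
triple. The triple satisfies the linearized system and the linearized
commutativity condition
\begin{equation}\label{comm}
\cD_y\beta=\cD_t\alpha .
\end{equation}

Let $r$ be the smallest number of factors $\la^i_{(n)}$, $n\geq1$, in
the monomials of the triple. Then $1\leq r\leq k+1$, so it suffices to
remove the terms with $r$ factors, using a $\chi$ with $r$ factors.

Let $\eta_j=\sum_{n\geq1}\la^j_{(n+1)}\pa/\pa\la^j_{(n)}$. Up to terms
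with more factors, $\pa$, $X_y^0$ and $X_t^0$ act as $\sum\eta_j$,
$\sum\mu^j\eta_j$ and $\sum\nu^j\eta_j$. These operators preserve the
set $I$ of upper indices occurring in a monomial, so each $I$ can be
treated separately. The span of the monomials with given $r$ and $I$ is
a free module over $\C[\eta_j:j\in I]$. Indeed, monomials with $n$
factors of index $j$ correspond to symmetric polynomials in $n$
variables divisible by their product, and $\eta_j$ becomes
multiplication by the sum of the variables.

From now on $\dot U,\alpha,\beta$ denote the parts with given $r$ and
$I$. They satisfy
\begin{gather}
\ell_i\beta^i=\ell_i'\alpha^i,\quad
\ell_i=\sum_{j\in I}(\mu^j-\mu^i)\eta_j,\quad
\ell'_i=\sum_{j\in I}(\nu^j-\nu^i)\eta_j,\label{s1}\\
\sum_i(\alpha^iT_y+\beta^iT_t)U_i+\sum_{j\in I}\eta_jT^j\dot U=0 .
\label{s2}
\end{gather}
A transformation changes $(\alpha^i,\beta^i)$ by
$-(\ell_i\chi^i,\ell'_i\chi^i)$. If $I$ contains two indices other than
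$i$, the forms $\ell_i,\ell_i'$ are linearly independent at every point.
Then \eqref{s1} and freeness give
$(\alpha^i,\beta^i)=(\ell_i\chi^i,\ell'_i\chi^i)$ for a unique $\chi^i$,
and we remove this pair. Three cases remain.

\smallskip
\emph{Case $|I|\geq3$.} All $\alpha^i,\beta^i$ have been removed. The
quadratic form $\det\sum_{j\in I}\eta_jT^j$ is nonzero at every point,
so \eqref{s2} gives $\dot U=0$.

\smallskip
\emph{Case $I=\{1,2\}$.} Only the pairs with $i=1,2$ remain. Since
$U_1,U_2$ form a basis, we use $\chi^1,\chi^2$ to make $\dot U=0$. By
\eqref{s1}, $\beta^i=s_{12}\alpha^i$. We have
$(\mu^1-\mu^2)(T_y+s_{12}T_t)=T^1-T^2$, so \eqref{s2} becomes
$\alpha^2T^1U_2=\alpha^1T^2U_1$. The vectors $T^1U_2$ and $T^2U_1$ are
independent. Hence $\alpha^1=\alpha^2=0$.

\smallskip
\emph{Case $I=\{1\}$.} By \eqref{s1}, $\beta^i=s_{1i}\alpha^i$ for
$i\neq1$. Equation \eqref{s2} becomes
\begin{equation}\label{s3}
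(\alpha^1T_y+\beta^1T_t)U_1
+T^1\Big(\sum_{i\neq1}\frac{\alpha^iU_i}{\mu^1-\mu^i}
+\eta_1\dot U\Big)=0 .
\end{equation}
So $(\alpha^1T_y+\beta^1T_t)U_1$ lies in the image of $T^1$. This says
that the derivative of $\det T$ in the direction $(\alpha^1,\beta^1)$
vanishes, that is, $\beta^1=s_{11}\alpha^1$.

We now take the terms of \eqref{comm} with $r+1$ factors, all of index
$1$. Let $\Delta$ act on the derivatives of $\la^1$, and put
$\kappa_i=\pa_1\nu^1-s_{1i}\pa_1\mu^1$. For $i=1$, the terms of the
triple with $r+1$ factors do not contribute, and the terms containing
$\alpha^l$ with $l\neq1$ cancel by \eqref{Tsarev}. We get
\[
\kappa_1(\Delta-\la^1_x)\alpha^1=0 .
\]
For $i\neq1$, the terms of the triple with $r+1$ factors contribute an
element of the image of $\eta_1$. Those with $r$ factors contribute
$-\kappa_i\Delta\alpha^i+(\mu^1-\mu^i)(\pa_1s_{1i})\la^1_x\alpha^i$. By
\eqref{Tsarev}, $(\mu^1-\mu^i)\pa_1s_{1i}=\kappa_i$. Hence
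\[
\kappa_i(\Delta-\la^1_x)\alpha^i\in\operatorname{im}\eta_1 .
\]

Fix a point of $M$. The number $\kappa_1$ equals $\pa_1u$ (KP) or
$v\,\pa_1u/(\mu^1)^2$ (Toda), so it is nonzero. Lemma \ref{Hopf} gives
$\alpha^1=\beta^1=0$. The slopes $s_{1i}$ are distinct, so at most one
of the other $\kappa_i$ vanishes. By Lemma \ref{Hopf},
$\alpha^i\in\operatorname{im}\eta_1$ with at most one exception. There
is in fact no exception, by \eqref{s3} and because $T^1U_i\neq0$ for
$i\neq1$.

This holds at every point, and $\eta_1$ is injective with constant
coefficients. So $\alpha^i=\ell_i\chi^i$ for $i\neq1$, where $\chi^i$
has coefficients in $\cF$, and we remove all $\alpha^i,\beta^i$. Then
\eqref{s3} makes $\dot U$ a multiple of $U_1$. We remove it with
$\chi^1$, which does not affect $\alpha^1,\beta^1$ because
$\ell_1=\ell_1'=0$. This completes the proof of Theorem \ref{FMthm}.
\qed

\section{Dispersion and conformal welding}\label{welding}

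Constant functions $\la(x)=\la_0$ solve every flow of a reduction. The
linearization of $\e X_n$ at such a solution is $\Omega_n(\e\pa)$, where
$\Omega_n(\kappa)$ is an $N\times N$ matrix of power series in a
variable $\kappa$. Miura transformations conjugate this matrix, so its
eigenvalues are invariants of the reduction (compare \cite{AL}).

Suppose that the driving points $\mu_j$ at $\la_0$ are simple. Let $f_j$
be the series of Lemma \ref{classical} for the Taylor expansion of the
chain at $\la_0$. Then $f_j'$ has a simple zero at $\mu_j$. So there are
unique series $p_j^\pm(\kappa)=\mu_j+O(\kappa)$ with
\[
f_j(p_j^+)=f_j(p_j^-),\qquad
p_j^+=p_j^-+\kappa\ \text{ (KP)},\qquad
p_j^+=e^\kappa p_j^-\ \text{ (Toda)}.
\]
If $L_0$ is a slit map that continues analytically to $\mu_j$ with a
simple critical point, we may take $f_j=L_0(\cdot\,;\la_0)$. Then
$p^\pm_j$ are the two pre-images of one point near the tip, and
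$p_j^-\mapsto p_j^+$ is the conformal welding of the slit. The following
formula extends the familiar one for Gelfand--Dickey reductions.

\begin{theorem}\label{disp}
The eigenvalues of $\Omega_n(\kappa)$ are
\[
B_n^0(p_j^+;\la_0)-B_n^0(p_j^-;\la_0),\qquad j=1,\dots,N .
\]
\end{theorem}

\begin{proof}
By Theorem \ref{main}(b), we may take $\la_0=0$ and use the operator $W$
of Section \ref{formal}. Write its part linear in $\la$ and the
derivatives of $\la$ as $\sum_ia_i(p,\e\pa)\la^i$, and put
$p_\kappa=e^{\kappa\vt}p$. Left $\star$-multiplication by a function
$F(p)$ multiplies $a_i(p,\kappa)$ by $F(p_\kappa)$, and right
$\star$-multiplication multiplies it by $F(p)$. By \eqref{resolvent},
the linear part of $f_j(W)$ is given by
\[
a_i(p,\kappa)\,\frac{f_j(p_\kappa)-f_j(p)}{p_\kappa-p}.
\]
The second factor is $p-p_j^-$ times a unit of
$\C[[p-\mu_j,\kappa]]$. By the tip condition,
$a_i=\rho_{ji}(\kappa)/(p-p_j^-)$ up to terms regular at $\mu_j$. Since
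$a_i(p,0)=b\vp_i|_{\la=0}$, the matrix $\rho(0)$ is invertible.

The linear part of $\e X_nW=[B_n,W]$ reads
\[
\sum_la_l\,(\Omega_n)^l_i=\big(B_n^0(p_\kappa)-B_n^0(p)\big)a_i
\]
up to regular terms. Taking residues at the points $p_j^-$ shows that
$\rho\,\Omega_n\rho^{-1}$ is diagonal, with the stated entries.
\end{proof}

\begin{remark}
Let $\Omega_y$ and $\Omega_t$ be the $j$-th eigenvalues for the flows
$y$ and $t$. The theorem gives
$\kappa\Omega_t=\Omega_y^2+u\kappa^2+\kappa^4/12$ for KP and
$\Omega_y\Omega_t=4v\sinh^2(\kappa/2)$ for Toda. So $\Omega_y$ and
$\Omega_t$ cannot both be linear in $\kappa$. Hence no Miura
transformation removes the dispersive terms from both flows.
\end{remark}

\appendix
\section{Examples}

\subsection{Chordal L\"owner equation and KP hierarchy}

\subsubsection{Arbitrary driving function}
Take $N=1$, $\la=u$ and $D=p-\mu(u)$, so that $V=u_x/D$. The first two
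right-hand sides in \eqref{rec} are $S_1=\frac12\nabla^2p$ and, since
$X^1$ turns out to vanish, $S_2=\frac12\nabla(\nabla Q_1+Q_1^2)$. The
procedure of Lemma \ref{rigid} gives $Q_1=u_x/(2D^2)$ and
\[
Q_2=-\frac{5u_x^2}{8D^5}-\frac{17\mu'u_x^2}{24D^4}
-\frac{6u_{xx}+(\mu')^2u_x^2}{24D^3}
-\frac{2\mu'u_{xx}+(\mu''-(\mu')^3)u_x^2}{24D^2}.
\]
The remaining simple pole gives the term $X^2u$ in \eqref{FMformula}.

\subsubsection{Constant and linear driving functions}
If $\mu$ is constant, we may take $f=(p-\mu)^2$. The tip condition says
that $(W-\mu)^{\star2}$ is a differential operator, which is the KdV
reduction.

If $\mu=mu$ with $m\neq0$, then $(1+m(p-\mu))e^{-mp}$ is a first
integral of \eqref{chordal}. Theorem \ref{disp} gives
\[
\Omega_y=\mu\kappa+\frac{\kappa^2}2\coth\frac{m\kappa}2-\frac\kappa m
=\mu\kappa+\frac m{12}\kappa^3-\frac{m^3}{720}\kappa^5+\ldots .
\]
This agrees with the coefficients $\mu'/12$ and
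$(3\mu''-(\mu')^3)/720$ found in \cite{FM}.

\subsection{Radial L\"owner equation and Toda hierarchy}
Take a straight radial slit, so that $\mu=\sigma e^\la$ with a constant
$\sigma$, $u=2\mu$ and $v=e^{2\la}$. The function $p+2\mu+\mu^2/p$ is a
first integral, so the welding is $p^+p^-=\mu^2$. Hence
\[
\Omega_y=2\mu\sinh\frac\kappa2,\qquad
\Omega_t=\frac{2v}{\mu}\sinh\frac\kappa2 .
\]
With $\nu=v/\mu$, the coefficient of $\kappa^3$ in $\Omega_t$ is
$\frac1{12}v\,d\nu/dv$, again as in \cite{FM}.

\end{document}
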